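\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathbb V}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cN}{\mathcal N}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\et}{\mathrm{et}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{conj}[theor]{Conjecture}

\title{On the exact order of the Chern classes\\ of Gauss--Manin bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
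\maketitle

\begin{abstract}
Maillot and R\"ossler conjectured that an explicit integer $N_t$ annihilates the $t$-th Chern class of each Gauss--Manin bundle $H^j$ of a semistable family. We prove this in Deligne cohomology, with $N_t/2$ in place of $N_t$ when $t+j$ is even, and we show that no further universal relation exists in any weight. We also prove the sharpened bound in the Chow ring in several cases, in particular for all $t\neq2$ when the period map has rank at most two. The general conjecture in the Chow ring remains open.
\end{abstract}

\section{Introduction}

Fix an algebraically closed field $K$ of characteristic $0$ and smooth quasi-projective $K$-schemes $X$ and $Y$, with $Y$ connected of dimension $d_Y$. Consider a projective morphism $f:X\to Y$ which is semistable for normal crossings divisors $D\subset X$ and $E\subset Y$. These notions are those of \cite{Il}, and are local for the \'etale topology. We are concerned with the vector bundles
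$$H^j:=R^jf_*\Omega^\bullet_{X/Y}(\log)\qquad(j\geqslant0).$$
For $t\geqslant1$ put
$$
N_t:=\begin{cases}2\prod_{p-1\mid t}p^{\ord_p(t)+1}&t\text{ even},\\ 2&t\text{ odd},\end{cases}
\qquad\qquad
M_{t,j}:=\begin{cases}N_t/2&t+j\text{ even},\\ N_t&t+j\text{ odd},\end{cases}
$$
the product being taken over primes.

\begin{conj}[Maillot--R\"ossler \cite{MR}]\label{conj}
One has $N_t\cdot c_t(H^j)=0$ in $\CH^t(Y)$.
\end{conj}

Maillot and R\"ossler suggest that the best constant should depend on the weight $j$. The present article identifies the strongest form that the conjecture can take, namely
\begin{equation}\label{sharp}
M_{t,j}\cdot c_t(H^j)=0\quad\text{in }\CH^t(Y),
\end{equation}
and strengthens each part of their main theorem accordingly.

Here is what was known. Theorem 1.2 of \cite{MR} proves the image of the conjecture in singular cohomology, which for smooth $f$ goes back to Grothendieck \cite{Gr}, and its image under the Albanese map. If $Y$ is projective and $c_t(H^j)$ is assumed to be torsion, it proves the image under Bloch's map, and the conjecture itself for $t=2$ and $t=d_Y$. It also gives the bound $N_t$ in the Chow ring for $j=0$, for smooth families with finite monodromy and, when $D$ and $E$ have smooth components, for curves and for the alternating sum of the $H^j$.

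The classes $c_t(H^1)$ are torsion by Esnault and Viehweg \cite{EV}. For projective $Y$, torsion in Deligne cohomology is due to Corlette--Esnault \cite{CE} and Reznikov \cite{Re} when $f$ is smooth. Iyer and Simpson \cite{IS} have extended it to simple normal crossings divisors, and they discuss torsion bounds in connection with a logarithmic version of the theorem of Deligne and Sullivan \cite{DS}.

As for exact constants, Fulton and MacPherson \cite{FM} proved \eqref{sharp} for \'etale $f$. Ekedahl and van der Geer \cite{EvdG} found the order of $c_t(H^1)$ in the cohomology of $\mathcal A_g$ up to a factor $2$. Bishop and Zeng \cite{BZ} have recently shown that it is $N_t$ for even $t\leqslant2g$ and $g\geqslant2$. They also determine all universal relations in the Chow ring for the alternating sum of the $H^j$ of a smooth family. These results do not separate the degrees $j$ of a general family, and they do not allow singular fibres.

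When $K=\C$, let $c_t^{\mathcal D}$ denote the Chern class in the Deligne cohomology $H^{2t}_{\mathcal D}(Y(\C),\Z(t))$ of the complex manifold $Y(\C)$. It lifts the Chern class in singular cohomology. When $Y$ is projective, $\mathrm{alb}$ is the Albanese map and $\lambda^t$ is Bloch's map \cite{Bl1} on the torsion subgroup of $\CH^t(Y)$. Finally, let $\rho_j$ be the generic rank of the map $T_Y\to\bigoplus_p\mathcal Hom(\mathrm{gr}_F^pH^j,\mathrm{gr}_F^{p-1}H^j)$ induced over $Y\setminus E$ by the Gauss--Manin connection. Over $\C$ this is the dimension of the image of the period map. It is $0$ if the monodromy is finite, for instance if $j=0$.

\begin{theor}\label{main}
Let $t\geqslant1$ and $j\geqslant0$.
\begin{description}
\item[(a)] If $K=\C$, then $M_{t,j}\cdot c_t^{\mathcal D}(H^j)=0$.
\item[(b)] Let $Y$ be projective. Then $\mathrm{alb}[M_{t,j}\cdot c_t(H^j)]=0$ for $t=d_Y$. For any $t$, if $c_t(H^j)$ is torsion, then $\lambda^t[M_{t,j}\cdot c_t(H^j)]=0$.
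\item[(c)] Equality \eqref{sharp} holds for odd $t$. It holds for $t\in\{2,d_Y\}$ if $Y$ is projective and $c_t(H^j)$ is torsion.
\item[(d)] If the irreducible components of $D$ are smooth, then
$$M_{t,0}\cdot c_t\Big(\sum_i(-1)^iH^i\Big)=0\quad\text{in }\CH^t(Y).$$
\item[(e)] If in addition the fibres of $f$ are curves, then $\frac12N_t\cdot c_t(H^j)=0$ in $\CH^t(Y)$ for all even $t$.
\item[(f)] Equality \eqref{sharp} holds for all $t$ if $\rho_j\leqslant1$, and for all $t\neq2$ if $\rho_j=2$. It holds for $t=d_Y$ if $Y$ is projective and $\rho_j<d_Y$.
\item[(g)] Fix $j$, and let $\Pi\in\Z[x_1,x_2,\dots]$. The relation $\Pi(c_1(H^j),c_2(H^j),\dots)=0$ holds in $H^*(Y(\C),\Z)$ for every smooth family $f$ over $\C$ if and only if $\Pi$ lies in the ideal generated by the $M_{t,j}\,x_t$, $t\geqslant1$.
\end{description}
\end{theor}

By (g), no constant smaller than $M_{t,j}$ is possible in (a) or in \eqref{sharp}, for any pair $(t,j)$.

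The proofs do not use the conjugate spectral sequence, on which the cohomological results of \cite{MR} rest. For (a), we show that $H^j$ is a holomorphic pull-back of a bundle on a simplicial $\Q$-scheme built from affine spaces. The idea of such a model is taken from Iyer and Simpson \cite{IS}, whose construction uses Rees bundles. Ours needs no filtration and retains the polarisation. The periods of the Chern class then come from the motivic cohomology group $H^1(\Q,\Z(t))$, which has order $N_t$ for even $t$. In even weight the Chern class is a square modulo $2$, and this makes the periods divisible by $2$. Parts (b) and (c) follow.

For (d) and (e), we extend the method of \cite{BZ} to singular fibres by means of residues, which play a similar role in \cite{EV} and \cite{MR}. These are the only parts that depend on the preprint \cite{BZ}. For (f), we compare $H^j$ with a lift of its monodromy modulo a prime, in the spirit of \cite{DS}, and we pass from topological to algebraic $K$-theory with de Jong's period--index theorem. The examples for (g) come from cyclic and quaternion groups. Such groups also give the lower bounds in \cite{EvdG} and \cite{BZ}, and for $j=0$ the ideal in (g) is the one found in \cite[Th.~1.3]{BZ}.

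{\bf Remark (1).} We do not prove Conjecture \ref{conj} in general. In particular we do not show that $c_t(H^j)$ is always torsion in $\CH^t(Y)$. For families of surfaces torsion does follow from \cite{EV}, duality and (d). So if $Y$ is projective and $D$ has smooth components, (c) gives $12\,c_2(H^2)=0$ in $\CH^2(Y)$ for such families.

{\bf Remark (2).} The hypothesis on $D$ in (d) and (e) is necessary. Indeed $\CH^*(\overline{\mathcal M}_{1,1})=\Z[\lambda]/(24\lambda^2)$ by \cite{EG}, so $c_2(H^1)=-\lambda^2$ has order $24$ on a scheme approximating this stack. Note also that, by (g), the relation $8\,c_2(H^1)=0$ in the introduction of the 2008 version of \cite{MR} cannot hold for all smooth families.

Section \ref{rec} states the results that we borrow. Section \ref{proofs} proves the parts of Theorem \ref{main} one after the other.

{\bf Notation.} We write $U^*:=U\setminus E$ for $U\subseteq Y(\C)$, and $\KU$ for topological $K$-theory. If a finite group $G$ acts on $P$, then $P_{hG}$ is the Borel construction and $\CH^*_G(P)$ is the equivariant Chow ring \cite{EG}. An \emph{approximation of $EG$} is a $G$-stable open subset $Z$ of a representation, with free action and with complement of large codimension.

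\section{Recollections}\label{rec}

\subsection{Canonical extensions and period maps}\label{can}

Let $K=\C$. A complex local system on $Y^*$ with unipotent local monodromy has a \emph{canonical extension} \cite{De}: the unique vector bundle on $Y$ extending it on which the connection is logarithmic with nilpotent residues. This construction commutes with duals, tensor products and dominant pull-backs.

The bundle $H^j$ is the canonical extension of $R^jf_*\C|_{Y^*}$, and its Hodge filtration is a filtration by subbundles \cite{St,Il}. The local system $R^jf_*\Z|_{Y^*}$ modulo torsion underlies a polarised variation of Hodge structure of weight $j$. The polarisation extends to a perfect $(-1)^j$-symmetric form on $H^j$, which is algebraic because the connection is regular.

\begin{theor}[Bakker--Brunebarbe--Tsimerman {\cite[Th.~1.1]{BBT}}]\label{bbt}
Let $S$ be a smooth complex algebraic variety and $S\to\Gamma\backslash\mathcal D$ the period map of a polarised integral variation of Hodge structure, with $\Gamma$ arithmetic. It factors uniquely as a dominant algebraic morphism to a quasi-projective variety followed by a closed analytic immersion.
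\end{theor}

The local monodromy of such a variation is quasi-unipotent \cite[Lemma 4.5]{Sc}.

\subsection{Motivic, \'etale and Deligne Chern classes}\label{coh}

To a smooth $\Q$-scheme $S$ we attach three complexes: the motivic cohomology $R\Gamma(S,\Z(t))$, the Deligne--Beilinson cohomology $R\Gamma_{\mathcal{DB}}(S_\C,\Z(t))$, and $R\Gamma_\et(S_{\Q(i)},\Z/2)$. All three are $\mathbb A^1$-invariant. The cycle maps from the first to the other two are morphisms in the derived category of presheaves (see \cite{Bl2,LW}). They therefore apply to simplicial schemes, and they respect Chern classes. The same is true of the map from Deligne--Beilinson cohomology to the Deligne cohomology of $S(\C)$.

\begin{lemma}\label{HQ}
Let $t\geqslant2$ be even. Then $H^1(\Q,\Z(t))$ is cyclic of order $N_t$, and the kernel of its map to $H^1_\et(\Q(i),\Z/2)$ is the subgroup of order $N_t/2$.
\end{lemma}

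\begin{proof}
By Borel \cite{Bo}, $K_{2t-1}(\Q)$ and $K_{2t}(\Q)$ are torsion. Hence the boundary map $H^0(\Q,\Q/\Z(t))\to H^1(\Q,\Z(t))$ is bijective. By the norm residue theorem \cite{Vo}, its source is the group of Galois invariants of $\Q/\Z(t)$. This is cyclic, and its $p$-part has order $p^a$ with $a=\min_{u\in\Z_p^\times}\ord_p(u^t-1)=\ord_p(N_t)$.

The map to $H^1_\et(\Q(i),\Z/2)$ becomes the boundary map for multiplication by $2$ on $\Q/\Z(t)$. Its kernel consists of the elements divisible by $2$ in $H^0(\Q(i),\Q/\Z(t))$. That group has the same $2$-part as $H^0(\Q,\Q/\Z(t))$, because $\ord_2(5^t-1)=\ord_2(N_t)$.
\end{proof}

\begin{theor}[Jardine \cite{Ja}]\label{jar}
Over a field $k$ of characteristic $\neq2$, the ring $H^*_\et(BO_n,\Z/2)$ is polynomial over $H^*_\et(k,\Z/2)$ on classes $w_1,\dots,w_n$. Their restrictions to $B\mu_2^n$ are the elementary symmetric functions of the tautological classes $u_1,\dots,u_n$ of degree $1$.
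\end{theor}

In particular restriction to $B\mu_2^n$ is injective. If $-1$ is a square in $k$, the tautological line bundles on $B\mu_2^n$ have first Chern classes $u_a^2$. In that case every orthogonal bundle satisfies
\begin{equation}\label{square}
c_t=w_t^2\quad\text{in \'etale cohomology with coefficients }\Z/2.
\end{equation}

\subsection{Permutation bundles and the motivic sphere}\label{sphere}

For $S$ smooth and quasi-projective over $\C$, put
$$J(S):=\{x\in K_0(S)\ :\ M_{t,0}\cdot c_t(x)=0\text{ in }\CH^t(S)\text{ for all }t\geqslant1\}.$$
We have $p^{s+1}\mid M_{t,0}$ if and only if $(p-1)p^s\mid t$. So $\gcd(M_{a,0},M_{b,0})$ divides $M_{a+b,0}$, and the Whitney formula shows that $J(S)$ is a subgroup of $K_0(S)$.

\begin{theor}[Fulton--MacPherson {\cite[Cor.~19.3]{FM}}]\label{fm}
If $g:S'\to S$ is finite \'etale, then $g_*\mathcal O_{S'}\in J(S)$.
\end{theor}

Let $\Sph_T(S,v)$ be the stable motivic cohomotopy of $S$ in degree $0$, with support in a closed subset $T$ and twisted by a virtual bundle $v$. We use the following properties \cite{DJK,LR}.
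\begin{itemize}
\item These groups satisfy excision and are invariant under torsors for vector bundles.
\item A section of a bundle $V$ with zero locus $T$ has an Euler class in $\Sph_T(S,V)$.
\item A projective morphism $g:S'\to S$ of smooth schemes induces a map $g_*:\Sph(S',T_{S'}-g^*T_S)\to\Sph(S,0)$.
\item The unit map to $K$-theory, followed by the Thom isomorphism, sends the Euler class to the Koszul complex and $g_*$ to $Rg_*$. Thom isomorphisms are compatible with exact sequences of bundles.
\end{itemize}

\begin{theor}[Bishop--Zeng {\cite[Prop.~5.7]{BZ}}]\label{bz}
An integral polynomial relation in the Chow ring which holds among the Chern classes of all finite \'etale algebras also holds for every class in the image of $\Sph(S,0)\to K_0(S)$.
\end{theor}

By Theorem \ref{fm}, that image is therefore contained in $J(S)$.

\subsection{Comparison theorems in $K$-theory}\label{K}

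We need four facts.
\begin{description}
\item[(K1)] If $r$ is a prime not dividing $n$, then $K_*(\Z_r;\Z/n)\simeq K_*(\F_r;\Z/n)$ \cite{Su}.
\item[(K2)] For a finite group $G$ acting on smooth complex quasi-projective varieties, the map of spectra from equivariant algebraic $K$-theory to $\KU_G$, with finite coefficients, is compatible with the localisation sequences of smooth closed $G$-subvarieties \cite{Th,HLP}.
\item[(K3)] Let $G$ be an $\ell$-group, $P$ a compact $G$-manifold and $n$ a power of $\ell$. A class in $\KU^0_G(P)$ is divisible by $n$ if it is so in $\KU^0((P\times Z)/G)$ for all approximations $Z$ of $EG$. This follows from the pro-isomorphism of Atiyah and Segal \cite{AS}, since $nR(G)$ contains a power of the augmentation ideal.
\item[(K4)] Over a finitely generated field of transcendence degree $\leqslant2$ over $\C$, a central division algebra of degree $m$ has order $m$ in the Brauer group \cite{dJ}.
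\end{description}

\section{Proof of Theorem \ref{main}}\label{proofs}

The family descends to an algebraically closed subfield of $K$ that embeds in $\C$. Extension of algebraically closed fields is injective on Chow groups and on the targets of $\mathrm{alb}$ and $\lambda^t$, and it commutes with these maps. We may thus take $K=\C$ throughout.

\subsection{Proof of (a)}

\begin{lemma}\label{odd}
Equality \eqref{sharp} holds for odd $t$.
\end{lemma}

\begin{proof}
Since $H^j$ is self-dual, $2c_t(H^j)=0$. If $j$ is odd, $F:=F^{(j+1)/2}H^j$ is a Lagrangian subbundle. Then $c_t(H^j)=\sum_{a+b=t}(-1)^bc_a(F)c_b(F)$, and the terms cancel in pairs.
\end{proof}

For even $t$ we construct a model of the pair $(Y,E)$. It makes sense for any normal crossings divisor in a smooth complex variety.

Choose a basis $\mathcal P$ of the topology of $Y(\C)$ consisting of coordinate polydiscs $U$ in which $E$ is given by $z_1\cdots z_k=0$, with $k\geqslant0$. Let $\cN$ be the nerve of the ordered set $\mathcal P$. Let $\mathcal U_\bullet$ be the simplicial manifold with
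$$\mathcal U_m=\coprod_{U_0\subseteq\dots\subseteq U_m}U_0 .$$
The members of $\mathcal P$ containing a given point form a cofiltered set, whose nerve is contractible. Hence the sheaves $\bigoplus\Z_{U_0}$, extended by zero, resolve $\Z_Y$. It follows that $\mathcal U_\bullet\to Y(\C)$ induces an isomorphism on the cohomology of any bounded complex of sheaves. In particular it is a homology equivalence, so it also induces an isomorphism on topological $K$-theory. As the $U$ are contractible, $\cN$ has the homology of $Y(\C)$, which is finitely generated.

For each $U\in\mathcal P$ choose $y_U\in U^*$, and let $\Lambda_U=\pi_1(U^*)\simeq\Z^k$. We write $\iota$ for the maps between these groups induced by inclusions. For $U\subseteq U'$ define
$$\mathcal C(U,U'):=(\Lambda_{U'}\otimes\mathbb G_a)\times^{\Lambda_{U'}}\{\text{homotopy classes of paths in $U'^*$ from $y_U$ to $y_{U'}$}\}.$$
Its points are pairs $[x,\gamma]$, with $[x+\lambda,\gamma]=[x,\lambda\gamma]$ for $\lambda\in\Lambda_{U'}$. A choice of $\gamma$ identifies it with an affine space over $\Z$. The rule
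$$[x',\gamma']\circ[x,\gamma]=[x'+\iota x,\gamma'\gamma]$$
makes $\mathcal C$ a category enriched in schemes. Let $B_\bullet$ be its nerve. It is a simplicial $\Z$-scheme, and $B_m$ is a disjoint union of affine spaces, one for each $m$-simplex of $\cN$.

Let $\V$ be a local system of free $R$-modules on $Y^*$ with unipotent local monodromy. Here $R$ is either $\Q$, or $\Z_r$ for a prime $r>\mathrm{rk}\,\V$ with a chosen embedding in $\C$. For $\lambda\in\Lambda_U$ let $L(\lambda)\in\mathrm{End}(\V|_{U^*})$ be the logarithm of the monodromy, and extend $L$ linearly. The formulas
\begin{equation}\label{functor}
U\mapsto\V_{y_U},\qquad[x,\gamma]\mapsto\exp(L(x))\circ\gamma_*
\end{equation}
define a representation of $\mathcal C$ over $R$, and hence a vector bundle $\mathcal B(\V)$ on $B_{\bullet,R}$. A flat bilinear form on $\V$ is preserved by \eqref{functor}, and so induces a form on $\mathcal B(\V)$.

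\begin{lemma}\label{model}
There is a holomorphic map $g:\mathcal U_\bullet\to B_\bullet(\C)$, independent of $\V$, such that $g^*\mathcal B(\V)$ is the restriction to $\mathcal U_\bullet$ of the canonical extension of $\V\otimes_R\C$.
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_k$ be the standard basis of $\Lambda_U$, and put
$$\omega_U=\sum_a\lambda_a\otimes\frac{dz_a}{2\pi i\,z_a},$$
so that $\int_\lambda\omega_U=\lambda$ for $\lambda\in\Lambda_U$. For $y\in U^*$ and a path $\delta$ in $U^*$ from $y$ to $y_U$, the map
$$\tau_U(y)=\exp\Big(-L\big(\textstyle\int_\delta\omega_U\big)\Big)\circ\delta_*:\ \V_y\otimes\C\to\V_{y_U}\otimes\C$$
does not depend on $\delta$. This is the trivialisation that defines the canonical extension over $U$. For $U\subseteq U'$ set
$$g_{U,U'}(y)=\Big[\ \iota\int_\delta\omega_U-\int_{\gamma\delta}\omega_{U'}\ ,\ \gamma\ \Big]\in\mathcal C(U,U')(\C).$$
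This depends neither on $\delta$ nor on $\gamma$. The closed logarithmic form $\iota\omega_U-\omega_{U'}$ has no periods on $U^*$. Its residues therefore vanish, and it is holomorphic on $U$. So $g_{U,U'}$ extends holomorphically to $U$.

The definition gives $g_{U,U}=\mathrm{id}$ and $g_{U',U''}\circ g_{U,U'}=g_{U,U''}$, so these maps define $g$. Finally, \eqref{functor} sends $g_{U,U'}(y)$ to the transition function $\tau_{U'}(y)\tau_U(y)^{-1}$.
\end{proof}

\begin{prop}\label{deligne}
Let $t\geqslant2$ be even. Let $H$ be the canonical extension of a $\Q$-local system $\V$ on $Y^*$ with unipotent local monodromy. Then $N_t\cdot c_t^{\mathcal D}(H)=0$. If $\V$ carries a nondegenerate symmetric form, then $\frac12N_t\cdot c_t^{\mathcal D}(H)=0$.
\end{prop}

\begin{proof}
Let $\mathcal E$ be any of the three theories of \S\ref{coh}. By $\mathbb A^1$-invariance,
$$\mathcal E(B_{\bullet,\Q})\simeq R\Hom\big(C_*(\cN,\Z),\mathcal E(\Spec\Q)\big).$$
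A class $c$ of degree $2t$ and a class $\sigma\in H_{2t-1}(\cN,\Z)$ thus have a slant product $c/\sigma\in H^1(\mathcal E(\Spec\Q))$, which is natural in $\mathcal E$. Let $c\in H^{2t}(B_{\bullet,\Q},\Z(t))$ be the motivic Chern class of $\mathcal B(\V)$, and let $c^{\mathcal{DB}}$ and $c^\et$ be its images.

The Deligne--Beilinson complex of a point is $(\C/\Z(t))[-1]$, and $\C/\Z(t)$ is divisible. Hence
$$H^{2t}_{\mathcal{DB}}(B_{\bullet,\C},\Z(t))=\Hom\big(H_{2t-1}(\cN,\Z),\C/\Z(t)\big).$$
Under this identification $c^{\mathcal{DB}}$ sends $\sigma$ to the image of $c/\sigma\in H^1(\Q,\Z(t))$. By Lemma \ref{HQ}, $N_t\cdot c^{\mathcal{DB}}=0$.

Suppose now that $\V$ is orthogonal. Then so is $\mathcal B(\V)$, and by \eqref{square} the class $c^\et$ is a square in the commutative $\F_2$-algebra
$$H^*_\et(B_{\bullet,\Q(i)},\Z/2)=H^*(\cN,\Z/2)\otimes H^*_\et(\Q(i),\Z/2).$$
Since $(\sum a_\nu\otimes b_\nu)^2=\sum a_\nu^2\otimes b_\nu^2$, a square has no component of bidegree $(2t-1,1)$. Thus $c^\et/\sigma=0$ for all $\sigma$. By Lemma \ref{HQ}, every $c/\sigma$ is then killed by $N_t/2$, and so is $c^{\mathcal{DB}}$.

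In both cases we pass to the Deligne cohomology of $B_\bullet(\C)$ and pull back by $g$. Lemma \ref{model} gives the result on $\mathcal U_\bullet$, and hence on $Y(\C)$.
\end{proof}

For even $j$ the polarisation of $R^jf_*\Q|_{Y^*}$ is symmetric. So Lemma \ref{odd} and Proposition \ref{deligne} prove (a).

\subsection{Proof of (b) \& (c)}

Let $Y$ be projective, and put $z=M_{t,j}\cdot c_t(H^j)$. By (a) the Deligne class of $z$ vanishes. Thus $z$ is homologically trivial, and its Abel--Jacobi invariant is zero. For $t=d_Y$ this means that $\mathrm{alb}(z)=0$. On homologically trivial torsion cycles, $\lambda^t$ agrees with the Abel--Jacobi map \cite[Prop.~3.7]{Bl1}. This proves (b).

The first assertion of (c) is Lemma \ref{odd}. The second follows from (b), because $\lambda^2$ is injective \cite{CTSS} and $\mathrm{alb}$ is injective on torsion \cite{Ro}.

\subsection{Proof of (d) \& (e)}

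{\it We begin with (d).} Put $\Omega=\Omega^1_{X/Y}(\log)$ and $\chi=\sum_i(-1)^iH^i$. The Hodge--de Rham spectral sequence gives $\chi=Rf_*(\lambda_{-1}\Omega)$ in $K_0(Y)$. By \S\ref{sphere} it suffices to lift $\chi$ to $\Sph(Y,0)$.

Let $\Sigma\subset X$ be the locus where $f$ is not smooth. Let $p:\tilde X\to X$ be a torsor under a vector bundle with $\tilde X$ affine (Jouanolou's device), and put $\tilde\Sigma=p^{-1}\Sigma$.

\begin{lemma}
The bundle $p^*\Omega^\vee$ has a section with no zero on $\tilde\Sigma$.
\end{lemma}

\begin{proof}
Let $D_1,D_2,\dots$ be the components of $D$. The residue map $p^*\Omega^1_X(\log D)\to\bigoplus_ap^*\mathcal O_{D_a}$ is surjective, and $\tilde X$ is affine. So there is a global section $\alpha$ whose residue along $D_a$ is the integer $a$.

Let $x\in\Sigma$. Some local branch of $E$ at $f(x)$ pulls back to at least two branches of $D$ at $x$. As the components of $D$ are smooth, two such branches belong to distinct components $D_a$ and $D_b$. Both have multiplicity $1$, so the linear form $\mathrm{Res}_a-\mathrm{Res}_b$ on the fibre of $\Omega^1_X(\log D)$ at $x$ kills $f^*\Omega^1_Y(\log E)$. It therefore factors through the fibre of $\Omega$. Its value on $\alpha$ is $a-b\neq0$.

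Thus the image of $\alpha$ in $p^*\Omega$ vanishes nowhere on the affine scheme $\tilde\Sigma$. Choose a section $s$ of $p^*\Omega^\vee$ over $\tilde\Sigma$ with $\alpha(s)=1$, and extend it to $\tilde X$.
\end{proof}

Let $T$ be the zero locus of this section, and put $v=T_X-f^*T_Y$. Over $X\setminus\Sigma$, the exact sequence $0\to\Omega^\vee\to T_X\to f^*T_Y\to0$ identifies $\Omega^\vee$ with $v$. Since $T\cap\tilde\Sigma=\emptyset$, excision provides the first isomorphism in
$$\Sph_T(\tilde X,p^*\Omega^\vee)\simeq\Sph_T(\tilde X,p^*v)\longrightarrow\Sph(\tilde X,p^*v)\simeq\Sph(X,v)\xrightarrow{\ f_*\ }\Sph(Y,0).$$
Follow the Euler class of the section along these maps. In $K$-theory the first isomorphism becomes the identity. So the class obtained on $X$ maps to $\lambda_{-1}\Omega$, and the class obtained on $Y$ maps to $\chi$. This proves (d).

{\it We turn to (e).} As shown in the proof of \cite[Th.~1.2(e)]{MR}, $H^0$ is a finite \'etale $\mathcal O_Y$-algebra and $H^2$ is its dual. The trace form gives $H^2\simeq H^0$. By Theorem \ref{fm} and (d), the classes $H^0$, $H^2$ and $H^1=H^0+H^2-\chi$ all lie in the group $J(Y)$. Since $M_{t,0}=N_t/2$ for even $t$, this proves (e).

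\subsection{Proof of (f)}

We first establish three lemmas.

\begin{lemma}\label{rigid}
Let $\V$ and $\V'$ be local systems of free $\Z_r$-modules of rank $<r$ on the complement of a normal crossings divisor in a smooth complex variety $S$. Suppose that their local monodromies are unipotent and trivial modulo $r$, and that $\V/r\simeq\V'/r$. Fix an embedding $\Z_r\subset\C$. Then the difference of their canonical extensions is divisible in $\KU^0(S)$ by every integer $n$ prime to $r$.
\end{lemma}

\begin{proof}
Form $B_\bullet$ for $S$. Define its $K$-theory as the homotopy limit of the $K$-theories of its affine spaces. By homotopy invariance and (K1),
$$K_0(B_{\bullet,\Z_r};\Z/n)\simeq K_0(B_{\bullet,\F_r};\Z/n).$$
In \eqref{functor} we have $L\equiv0$ modulo $r$, so $\mathcal B(\V)$ and $\mathcal B(\V')$ are isomorphic over $\F_r$. They therefore have the same class on the left. Extend scalars to $\C$, pass to topological $K$-theory, and apply Lemma \ref{model}.
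\end{proof}

\begin{lemma}\label{surface}
Let a finite group $G$ act, not necessarily faithfully, on a smooth quasi-projective $\C$-scheme $P$ of dimension $\leqslant2$. For every prime power $n$, the map $K_0^G(P)/n\to\KU^0_G(P)/n$ is injective.
\end{lemma}

\begin{proof}
Let $\Phi(P)$ be the relative group in the exact sequence
$$K_1^G(P;\Z/n)\xrightarrow{\kappa_1}\KU_G^{-1}(P;\Z/n)\to\Phi(P)\to K_0^G(P;\Z/n)\xrightarrow{\kappa_0}\KU^0_G(P;\Z/n).$$
We show that $\Phi(P)=0$, by induction on the dimension. By (K2), the sequence $\Phi(P')\to\Phi(P)\to\Phi(P\setminus P')$ is exact for a smooth closed $G$-subscheme $P'$. Removing smooth strata one at a time, we find that $\Phi(P)$ injects into $\Phi(U)$ for every dense $G$-stable open $U$. It is therefore enough to prove that, in the limit over $U$, the map $\kappa_1$ is surjective and $\kappa_0$ is injective.

For $U$ affine and small enough, $U\to U/G$ is \'etale and the skew group algebra $\mathcal O(U)\rtimes G$ is a product of matrix algebras over Azumaya algebras $\mathcal A$. Each $\mathcal A$ lives on a smooth connected affine variety $S$ of dimension $\leqslant2$, and its generic fibre is a division algebra $A$, of some degree $m$ over $k=\C(S)$. Equivariant bundles on $U$, algebraic or topological, correspond to modules over these algebras. We treat one factor at a time.

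The space $S(\C)$ has the homotopy type of a complex of dimension $\leqslant2$. So $H^3(S,\Z)=0$, and $\mathcal A\simeq\mathcal End(V)$ for a topological bundle $V$ of rank $m$. By Morita equivalence, the topological $K$-groups of $\mathcal A$-modules are
$$\KU^0(S)=\Z\oplus H^2(S,\Z),\qquad\KU^{-1}(S)=H^1(S,\Z).$$
The module $\mathcal A$ has class $(m,-c_1(V))$, and a unit of $\mathcal A$ has the class of its reduced norm.

Write $\mathcal H^a$ for the limit of the $H^a(S,\Z)$ as $S$ shrinks. The composite $k^\times\to\mathcal H^1\to H^1_\et(k,\Z/n)$ is surjective for every $n$, by Kummer theory. Hence $\mathcal H^2$ is torsion-free, and the target of $\kappa_1$ is $\mathcal H^1/n=k^\times/k^{\times n}$. The reduced norm $A^\times\to k^\times$ is surjective because $k$ is a $C_2$ field. So $\kappa_1$ is surjective.

The group $K_0(A)$ is generated by $A$. Modulo $m$ and up to sign, $c_1(V)$ is the class of $A$ in $H^2_\et(k,\mu_m)=\mathrm{Br}(k)[m]$. This has order $m$ by (K4). So no prime divides the element $(m,-c_1(V))$ of the torsion-free group $\Z\oplus\mathcal H^2$, and $\kappa_0$ is injective.
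\end{proof}

Fix a prime $\ell$. Call a prime $r\geqslant3$ \emph{adapted} to $\ell$ if it is a primitive root modulo $\ell^2$ (for odd $\ell$), or if $r\equiv3\bmod8$ (for $\ell=2$). Then $\ord_\ell(r^t-1)=\ord_\ell(N_t)$ for all even $t$.

\begin{lemma}\label{finite}
Let $r$ be adapted to $\ell$. Let an $\ell$-group $G$ act on a finite $\F_r$-vector space $\overline W$, preserving a nondegenerate $(-1)^j$-symmetric form. Let $W$ be the lift of this representation to $\Z_r\subset\C$. Then $M_{t,j}\cdot c_t(W_\C)=0$ in $\CH^t(BG)$ for all even $t$.
\end{lemma}

\begin{proof}
The lift exists and is unique because $r\nmid|G|$. Its character has values in $\Z_r$, so it is fixed by Frobenius; that is, $\psi^rW_\C=W_\C$. Hence $(r^t-1)c_t(W_\C)=0$. As $\CH^t(BG)$ is killed by $|G|$, we get $N_t\cdot c_t(W_\C)=0$. This suffices unless $\ell=2$ and $j$ is even.

In that case, after adding a trivial representation, we may assume that the form is a sum of $2m+1$ squares. The order of $O_{2m+1}(\F_r)$ is $2r^{m^2}\prod_{a=1}^m(r^{2a}-1)$, which has $2$-adic valuation $1+3m+\ord_2(m!)$. The subgroup of signed permutation matrices has order $2^{2m+1}(2m+1)!$, with the same valuation. By Sylow's theorem, $G$ acts by signed permutations of a basis $(e_a)$ of $\overline W$, and hence also of $W$. So $W_\C$ is the difference of the permutation representations on the vectors $\pm e_a$ and on the lines that they span. We conclude by Theorem \ref{fm}, since $J$ is a group.
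\end{proof}

{\it We can now prove (f).} By Lemma \ref{odd} we may assume that $t$ is even. In all the cases of (f) we then have $t>\rho_j$. It suffices to show, for each prime $\ell$, that $M_{t,j}\cdot c_t(H^j)$ is killed by an integer prime to $\ell$.

Let $V$ be the fibre of $R^jf_*\Z|_{Y^*}$ modulo torsion, with an integral polarisation, and let $\Gamma$ be its isometry group. Choose $r>\mathrm{rk}\,V$ adapted to $\ell$ and prime to the discriminant. The congruence subgroup $\Gamma(r)$ is torsion-free, and its quasi-unipotent elements are unipotent. Let $\overline\Gamma=\Gamma/\Gamma(r)$, let $G\subseteq\overline\Gamma$ be a Sylow $\ell$-subgroup, and let $Y_1\to Y^*$ be the $\overline\Gamma$-torsor defined by the monodromy.

Apply Theorem \ref{bbt} to $Y_1\to\Gamma(r)\backslash\mathcal D$. By uniqueness, $\overline\Gamma$ acts algebraically on the resulting variety. Take an equivariant smooth projective model $P$ of it, on which the variation is defined outside a normal crossings divisor. Then $\dim P=\rho_j$. The variation on $P$ is $\overline\Gamma$-equivariant, and modulo $r$ it is the constant system $V/r$ with its natural action. Its local monodromy lies in $\Gamma(r)$, so it is unipotent. Let $H_P$ be its canonical extension, an equivariant algebraic vector bundle.

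Let $Y_2$ be an equivariant projective resolution of the normalisation of $Y$ in $Y_1$, chosen so that it maps to $P$. The pull-backs of $H^j$ and $H_P$ to $Y_2$ are canonical extensions of the same equivariant regular connection, so they are equivariantly isomorphic. The inertia groups of the normalisation are generated by commuting unipotent matrices modulo $r$, so they are $r$-groups. Hence $G$ acts freely on $Y_2$. The map $Y_2/G\to Y$ is proper and generically finite of degree $[\overline\Gamma:G]$, which is prime to $\ell$. By the projection formula, it is enough to prove that
\begin{equation}\label{onP}
M_{t,j}\cdot c_t(H_P)=0\quad\text{in }\CH^t_G(P).
\end{equation}

As $t>\dim P$, the group $\CH^t_G(P)$ is killed by $|G|$. This already shows that $c_t(H^j)$ is torsion, so the last assertion of (f) follows from (c).

Assume now that $\dim P\leqslant2$, and let $W$ be the lift to $\Z_r$ of the $G$-module $V/r$. Apply Lemma \ref{rigid} on the varieties $(P\times Z)/G$, where $Z$ approximates $EG$, and then apply (K3). We find that $H_P-W_\C$ is divisible by every power of $\ell$ in $\KU^0_G(P)$. By Lemma \ref{surface} the same holds in $K_0^G(P)$. So for each $\nu$ there is a class $y_\nu$ with
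$$c(H_P)=c(W_\C)\cdot c(y_\nu)^{\ell^\nu}.$$
For large $\nu$, the binomial coefficients $\binom{\ell^\nu}{a}$ with $1\leqslant a\leqslant t$ are divisible by $|G|$. Hence $c_t(H_P)=c_t(W_\C)$ in $\CH^t_G(P)$, and Lemma \ref{finite} gives \eqref{onP}.

\subsection{Proof of (g)}

Let $I_j$ be the ideal in the statement. Its elements are relations by (a). For the converse we need the following construction.

Let $Q$ be the generalised quaternion group of order $2^{u+1}$, with $u\geqslant2$. It has $2^{u-2}$ faithful irreducible representations, each of which embeds it in $SU(2)$. Let $W$ be the sum of three copies of each. Its dimension is $2g$, with $g=3\cdot2^{u-2}\geqslant3$.

\begin{lemma}\label{quat}
There are a closed oriented surface $S$ with an orientation-preserving action of $Q$, and a homomorphism $\pi_1(S_{hQ})\to\Sp_{2g}(\Z)$, with the following properties. The associated complex vector bundle on $S_{hQ}$ is isomorphic to the pull-back of $W$. For all $n$, the map $H^*(BQ^n,\Z)\to H^*((S_{hQ})^n,\Z)$ is injective.
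\end{lemma}

\begin{proof}
Let $Q\subset SU(2)$ act on $\PP^1(\C)$. The stabilisers are $\{\pm1\}$, except along three orbits, where they are cyclic groups $C_1,C_2,C_3$ of orders $2^u,4,4$. The character of $W$ is rational and $-1$ acts by $-1$. So $W|_{C_a}$ is a multiple of $\Z[\zeta]\otimes\C$, where $\zeta$ is a root of unity of order $|C_a|$. Let $(\ ,\ )$ be the form on $\Z[\zeta]$ for which the power basis is orthonormal. Then $(x,\sqrt{-1}\,y)$ is an invariant unimodular alternating form. Thus $W|_{C_a}$ comes from a homomorphism $C_a\to\Sp_{2g}(\Z)$.

Remove from $\PP^1(\C)$ the orbit of a small general disc, and call the result $S_0$. The group $\pi_1((S_0)_{hQ})$ is the amalgam of the $C_a$ over $\{\pm1\}$, so we obtain a homomorphism from it to $\Sp_{2g}(\Z)$. As $g\geqslant3$, the latter group is perfect. The image of the boundary loop of the disc is therefore a product of some number $h$ of commutators. Form $S$ by filling the holes equivariantly with surfaces of genus $h$ having one boundary circle, on which $-1$ acts trivially. By van Kampen's theorem the homomorphism extends to $\pi_1(S_{hQ})$.

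We now have a $Q$-equivariant flat bundle on $S$, to be compared with $S\times W$. On both bundles $-1$ acts by $-1$, and they are isomorphic near the three special orbits. Since $\GL_{2g}(\C)$ is connected, the isomorphism extends equivariantly to the complement of one general orbit. The remaining obstruction is an integer $d\in\pi_1\GL_{2g}(\C)$, and the degrees of the two bundles on $S$ differ by $2^ud$. Both degrees are zero, so $d=0$.

Finally, collapsing the handles gives an equivariant map $S\to\PP^1(\C)$ of degree $1$. The pull-back of $\mathcal O(1)$ has a Chern class on $S_{hQ}$ whose integral along the fibres of $S_{hQ}\to BQ$ is $1$. Injectivity follows from the projection formula.
\end{proof}

Let $\Pi\notin I_j$, and give $x_t$ the weight $t$. We may assume that $\Pi$ is homogeneous of weight $n>0$. Choose a prime $\ell$ with $\Pi\notin I_j\otimes\Z_{(\ell)}$. We shall show that $\Pi$ fails to be a relation after localisation at $\ell$. By (a), we may discard the terms of $\Pi$ that lie in $I_j\otimes\Z_{(\ell)}$.

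Write what remains as $\ell^s\Pi'$, with $\Pi'\not\equiv0\bmod\ell$. Every variable $x_t$ occurring in $\Pi'$ modulo $\ell$ satisfies $\ell^{s+1}\mid M_{t,j}$. This condition is equivalent to $m\mid t$, where
$$m=\begin{cases}\max(2,2^{s-1})&\text{if $\ell=2$ and $j$ is odd},\\(\ell-1)\ell^s&\text{otherwise.}\end{cases}$$

Suppose given an $\ell$-group $G$ of order at least $\ell^{s+1}$, a complex representation $W$ of $G$, and a class $q\in H^*(BG,\Z)$ of positive even degree, such that:
\begin{itemize}
\item[(i)] each positive power of $q$ has order $|G|$ and generates the cohomology in its degree;
\item[(ii)] $c(W)=\varphi(q)$ for an integral polynomial $\varphi$ with $\varphi(q)\equiv(1\pm y)^e\bmod\ell$, where $y$ is the power of $q$ of degree $2m$ and $\ell\nmid e$.
\end{itemize}
The external sum of $n$ copies of $W$ on $BG^n$ has total Chern class $\prod_a\varphi(q_a)$. Regard its components as polynomials in the $q_a$. Modulo $\ell$, the component of weight $km$, for $1\leqslant k\leqslant n$, is $\pm e$ times the $k$-th elementary symmetric function of the $y_a$, plus a polynomial in the preceding ones. These $n$ components are thus algebraically independent over $\F_\ell$. So the value of $\Pi'$ is a polynomial in the $q_a$ which is nonzero modulo $\ell$. By (i) and the K\"unneth formula, the value of $\ell^s\Pi'$ in $H^{2n}(BG^n,\Z_{(\ell)})$ is nonzero.

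It remains to find such data, and to realise them by families.

{\it First case: $j$ even or $\ell$ odd.} Take $G=\Z/\ell^{s+1}$ and a generator $q$ of $H^2(BG,\Z)$. The regular representation has total Chern class $\prod_{0\leqslant a<\ell^{s+1}}(1+aq)$, which is $1-q^m$ modulo $\ell$. Let $Z$ approximate $EG$ and put $Y=(Z/G)^n$. Let $Y'\to Y$ be the disjoint union of the $n$ tautological $G$-torsors. For even $j$ take $X=Y'\times\PP^{j/2}$. For odd $j$ take $X=Y'\times C\times\PP^{(j-1)/2}$, with $C$ an elliptic curve. Then $H^j$ is the external sum above, with $W$ equal to $e=1$, respectively $e=2$, copies of the regular representation.

{\it Second case: $j$ odd and $\ell=2$.} Take $G=Q$ and $W$ as in Lemma \ref{quat}, with $u=\max(s,2)$. The group $Q$ acts freely on the unit sphere of each faithful irreducible representation. By the Gysin sequence, the second Chern class of each of them satisfies (i). Let $q$ be one of these classes. The others are odd multiples of $q$, so (ii) holds with $y=q^{2^{u-2}}$ and $e=3$. By Lemma \ref{quat}, the value of $2^s\Pi'$ on the standard representation of $\Sp_{2g}(\Z)^n$ is nonzero.

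Let $\mathcal A_{g,3}$ be the moduli space of principally polarised abelian varieties with symplectic level $3$ structure, and let $Z$ approximate $E\Sp_{2g}(\F_3)$. The variety
$$Y=\big((\mathcal A_{g,3}\times Z)/\Sp_{2g}(\F_3)\big)^n$$
has the cohomology of $\Sp_{2g}(\Z)^n$ in degrees $\leqslant2n$. The product of the $n$ universal abelian schemes over $Y$ settles the case $j=1$.

To pass from $j$ to $j+2$, suppose that $X\to Y$ is an example in weight $j$ whose fibres have no odd cohomology below degree $j$. Embed $X$ in a projective space over $Y$ in codimension $\geqslant2$, and blow it up. By the blow-up formula, the new family has no odd cohomology below degree $j+2$, and its bundle $H^{j+2}$ is the bundle $H^j$ of $X$. Induction completes the proof of (g).

\end{document}
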